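\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\EDeg}{EDdegree}
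\DeclareMathOperator{\REDeg}{\mathbb{R}EDdegree}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Inner products of small algebraic complexity]{Inner products of small algebraic complexity for the rank-one approximation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euclidean Distance (ED) degree of a Segre-Veronese variety depends on the inner product of the ambient tensor space. For tensors of any fixed order and for every inner product, we determine the logarithm of this degree up to a factor logarithmic in the dimension. The answer is a rank which, for matrices, measures how far the inner product is from a Kronecker product. The same rank governs the largest number of real critical points and the cost of computing them. In particular, the ED degree is quasi-polynomial if and only if the real count is, and then the approximation problem can be solved exactly, for generic data, with quasi-polynomially many arithmetic operations. For entrywise weights we also treat approximations of higher rank. The proofs use ranks of forms, real perturbations of singularities, and Integral Geometry.
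\end{abstract}

\maketitle

\section{Introduction}

Let $V_1^\R,\ldots,V_k^\R$ be real vector spaces of dimensions $n_i+1\ge2$, with complexifications $V_i$, and let $d_1,\ldots,d_k$ be positive integers. An inner product $Q$ on $S^\bd V^\R=S^{d_1}V_1^\R\otimes\cdots\otimes S^{d_k}V_k^\R$, with quadratic form $q$, defines the \emph{rank-one approximation problem}
\begin{equation}\label{eq: problem}
\min_{\lambda\in\R,\ x_i\in V_i^\R}q\bigl(u-\lambda\,x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}\bigr)
\end{equation}
for a data tensor $u$. We write $d=\sum d_i\ge2$ for the order of the tensors and $n=\sum n_i$ for the dimension of the Segre-Veronese variety $\sV=\sV_{\bd,\bn}$ of rank-one tensors.

The difficulty of \eqref{eq: problem} depends strongly on $Q$. For matrices, the Singular Value Decomposition solves it when $Q$ is the Frobenius inner product \cite{EY}, or more generally a Kronecker product \cite{MMH}. With arbitrary entrywise weights it is NP-hard \cite{GG}. For tensors of order three it is NP-hard already in the Frobenius norm \cite{HL}.

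The usual algebraic measure of this difficulty is the \emph{ED degree} $\EDeg_Q(\sV)$, the number of complex critical points of the distance from a generic $u$ to the nonzero rank-one tensors \cite{DHOST}. We denote by $\REDeg_Q(\sV)$ the largest number of real critical points attained by a generic real $u$. Friedland and Ottaviani computed the ED degree for the Frobenius inner product \cite{FO}, and for symmetric tensors Kozhasov showed that all these critical points can be real \cite{Koz}. Generic weights on matrices were treated in \cite{OSS}. Kozhasov, Muniz, Qi and Sodomaco \cite{KMQS} began the study of the whole map $Q\mapsto\EDeg_Q(\sV)$. They computed its maximum, conjectured that its minimum is attained at the Frobenius inner product, and proved this for matrices and in some other cases. Their motivation was that an inner product with few critical points should give an easier optimization problem.

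For $N\times N$ matrices the minimum is $N$, while the maximum is exponential in $N$. The values in between are given by the defect formulas of \cite{MRW20,MRW26}, which require a stratification of the singularities of the isotropic locus. These formulas leave two questions open. Which inner products have small ED degree? And does this complex count reflect the difficulty of the real problem? The lack of a definite link between ED degree and tractability is also noted in \cite{LLY}. We answer both questions in terms of one invariant.

\begin{definition}\label{def: rank}
The \emph{quadratic rank} $\rho(f)$ of a complex quartic form $f$ is the least $s$ such that
\begin{equation}\label{eq: decomposition}
f=\sum_{i=1}^sa_ib_i+\sum_{i,j=1}^s\ell_i\ell_jc_{ij}
\end{equation}
for some linear forms $\ell_i$ and quadratic forms $a_i,b_i,c_{ij}$.

For $J\subset[k]$ put $d_J=\sum_{i\in J}d_i$ and $n_J=\sum_{i\in J}n_i$. Fix a subset $I$, possibly empty, that maximizes $n_I$ subject to $d_I\le2$, and let $m=n-n_I$. If $d_I=2$, then fixing real vectors $z=(x_i)_{i\notin I}$ in $q(x_1^{d_1}\otimes\cdots\otimes x_k^{d_k})$ leaves a quartic form $f_z$ on $\bigoplus_{i\in I}V_i$, and we put $\rho(Q)=\max_z\rho(f_z)$. If $d_I<2$, we put $\rho(Q)=0$. The \emph{complexity index} of $Q$ is
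\[
\kappa(Q)\coloneqq1+m+\rho(Q).
\]
\end{definition}

For matrices $m=0$, and $\rho(Q)$ is the quadratic rank of $q(x\otimes y)$. It equals $1$ for a Kronecker product. For tensors of higher order, $m$ counts the parameters that remain after the largest matrix slice is set aside.

\begin{theorem}\label{thm: main}
For each $d$ there are constants $c,C>0$ such that, for every format of order $d$ and every inner product $Q$ on $S^\bd V^\R$, the index $\kappa=\kappa(Q)$ satisfies
\[
c\,\kappa-C\ \le\ \log\REDeg_Q(\sV)\ \le\ \log\EDeg_Q(\sV)\ \le\ C\,\kappa\log\Bigl(2+\frac n\kappa\Bigr).
\]
\end{theorem}

For the ED degree, both outer bounds have the best possible order of growth (Example \ref{ex: sharp}). The next result confirms the expectation of \cite{KMQS}: if no generic data tensor has many real critical points, then the problem can be solved quickly.

\begin{theorem}\label{thm: algorithm}
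Fix $d$. Given a rational inner product $Q$ and a generic rational tensor $u$, a probabilistic algorithm computes an exact univariate representation of all critical points of \eqref{eq: problem}, including the best rank-one approximation, with at most
\[
(n+2)^{C\kappa(Q)}\le(n+2)^{C'\left(1+\log\REDeg_Q(\sV)\right)}
\]
arithmetic operations. The constants $C,C'$ depend only on $d$. The algorithm needs neither $\kappa(Q)$ nor a decomposition \eqref{eq: decomposition}.
\end{theorem}

Conversely, by Theorem \ref{thm: main}, merely listing the real critical points takes at least $e^{c\kappa(Q)-C}$ steps on a nonempty open set of data. We obtain the following classification.

\begin{corollary}\label{cor: classification}
For a sequence of formats of fixed order with $n\to\infty$, and inner products $Q$ on them, the following conditions are equivalent:
\begin{enumerate}
\item $\log\EDeg_Q(\sV)\le(\log n)^{O(1)}$;
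\item $\log\REDeg_Q(\sV)\le(\log n)^{O(1)}$;
\item $\kappa(Q)\le(\log n)^{O(1)}$.
\end{enumerate}
For matrices, they hold if and only if, for some $t\le(\log n)^{O(1)}$,
\begin{equation}\label{eq: Kronecker}
q(x\otimes y)=\sum_{i=1}^tA_i(x)B_i(y)+\sum_{i=1}^tC_i(x,y)D_i(x,y)
\end{equation}
with real quadratic forms $A_i,B_i$ and real bilinear forms $C_i,D_i$. Conditions (1)--(3) remain equivalent to each other when $(\log n)^{O(1)}$ is replaced by $o(n)$.
\end{corollary}

Thus, for matrices, small algebraic complexity has only one cause. On rank-one matrices, $Q$ must agree with a short sum of Kronecker products plus a form of low rank.

\subsection*{Main contributions}
The central result is the lower bound in Theorem \ref{thm: main}, which makes no genericity assumption on $Q$. In Section \ref{sec: quartics} we show that a quartic of large quadratic rank has a derivative which is a nonsingular cubic on a large subspace. In Section \ref{sec: cubics} we prove that every nonsingular real cubic form has a perturbation with exponentially many real critical points. In Section \ref{sec: lower} we realize this cubic as a singularity of the distance function from a suitable data tensor. Section \ref{sec: upper} contains the upper bound and the algorithm; both build on the theory of systems with few quadrics \cite{Bar,GP}. In Section \ref{sec: special} we deduce Corollary \ref{cor: classification} and treat entrywise weighted approximation of any rank.

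\section{Preliminaries}\label{sec: prelim}

This section fixes coordinates for the distance function and collects some facts on cubic forms. We will twice use the following consequence of generic smoothness: a morphism from a complex algebraic set to $\C^N$ with Zariski dense image has a holomorphic section over some ball.

\subsection{Critical points in an affine chart}\label{subsec: chart}
Choose nonzero vectors $p_i\in V_i^\R$ and linear hyperplanes $W_i\subset V_i^\R$ with $p_i\notin W_i$. For $\xi\in W=\bigoplus_iW_i$ put
\[
\nu(\xi)=(p_1+\xi_1)^{d_1}\otimes\cdots\otimes(p_k+\xi_k)^{d_k},\qquad f(\xi)=q(\nu(\xi)),\qquad g(\xi)=Q(u,\nu(\xi)).
\]
The map $(\lambda,\xi)\mapsto\lambda\nu(\xi)$, with $\lambda\ne0$, is a chart of the cone over $\sV$. The correspondence $u\mapsto g$ is a linear isomorphism from $S^\bd V^\R$ onto the space $\sG$ of real polynomials of degree at most $d_i$ in $\xi_i$ for each $i$. Up to a constant, the squared distance from $u$ is
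\begin{equation}\label{eq: F}
F=\lambda^2f-2\lambda g=f\Bigl(\lambda-\frac gf\Bigr)^2-\frac{g^2}f.
\end{equation}
The ED correspondence is irreducible, of the same dimension as the space of data \cite[\S4]{DHOST}. Hence, for generic $u$, all complex critical points lie in the chart and are nondegenerate.

On $W$ we have $f>0$, and we put $\psi=\sqrt f$. Nondegenerate real critical points persist under small changes of $u$. By \eqref{eq: F}, we obtain the following.

\begin{lemma}\label{lem: quotient}
For every $g\in\sG$, the function $g/\psi$ has at most $\REDeg_Q(\sV)$ nondegenerate real critical points with $g\ne0$.
\end{lemma}

\subsection{Slice rank}
The \emph{slice rank} $\srk(T)$ of a cubic form $T$ on $\C^N$ is the least $s$ such that $T=\sum_{i=1}^s\ell_ia_i$, with $\ell_i$ linear and $a_i$ quadratic. Equivalently, it is the least codimension of a subspace on which $T$ vanishes. The condition $\srk(T)\le s$ is Zariski closed, because Grassmannians are complete. Restriction to a hyperplane lowers the slice rank by at most one.

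Let $\Sing(T)\subset\C^N$ be the zero set of the gradient of $T$. We call $T$ \emph{nonsingular} if $\Sing(T)=\{0\}$. For real forms, these notions refer to the complexification. Comparisons of the following kind go back to Schmidt \cite{Sch}; the proof below is the tangent space argument used for trilinear forms in \cite{AKZ,CM}.

\begin{lemma}\label{lem: srk}
We have $\srk(T)\le\codim\Sing(T)\le2\srk(T)$.
\end{lemma}
\begin{proof}
The common zeros of the $\ell_i$ and $a_i$ lie in $\Sing(T)$, which gives the second inequality. For the first, regard $T$ as a symmetric trilinear form. Let $v(t)$ be a holomorphic curve in $\Sing(T)$ through a smooth point of a component of maximal dimension. Differentiating $T(v,v,\cdot)=0$ twice gives
\[
T(v,v',\cdot)=0,\qquad T(v',v',\cdot)+T(v,v'',\cdot)=0.
\]
Hence $T(v',v',v')=-T(v,v',v'')=0$. So $T$ vanishes on the tangent space at that point.
\end{proof}

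\section{Quartic forms and their derivatives}\label{sec: quartics}

We first show that the quadratic rank of a quartic $f$ can be read from its directional derivatives $\partial_pf$. Finding a common structure for these derivatives is an idea of Haramaty and Shpilka \cite{HS}, who work over finite fields; see also \cite{KP}. Those papers allow terms of the form (linear)$\cdot$(cubic). Here we must exclude such terms, and we need a linear bound.

\begin{proposition}\label{prop: quartic}
Let $f$ be a quartic form on $\C^N$ and let $s=\max_p\srk(\partial_pf)$. Then $\rho(f)\le s\le3\rho(f)$.
\end{proposition}
\begin{proof}
Differentiating \eqref{eq: decomposition} shows that $\partial_pf$ lies in the ideal of the linear forms $\partial_pa_i$, $\partial_pb_i$ and $\ell_i$. This gives the second inequality.

For the first, consider the algebraic set of tuples $(p,\ell_1,\ldots,\ell_s,a_1,\ldots,a_s)$ with $\partial_pf=\sum\ell_ia_i$. It surjects onto $\C^N$, so the $\ell_i$ and $a_i$ can be chosen holomorphically in $p$ near some point $p_0$. The form $\partial_pf$ is linear in $p$. Differentiating with respect to $p$ in an arbitrary direction $v$, we get
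\[
\partial_vf=\sum_i\bigl(\dot\ell_i\,a_i+\ell_i\,\dot a_i\bigr),
\]
where $\ell_i,a_i$ now denote the values at $p_0$. So all partial derivatives of $f$ lie in the single ideal $(\ell_1,\ldots,\ell_s,a_1,\ldots,a_s)$.

Choose coordinates $(y,x)$ such that the $y_j$ form a basis of the span of the $\ell_i$. Write $f\equiv f_0(x)+\sum_jy_jf_j(x)$ modulo $(y)^2$. Setting $y=0$ in the partial derivatives shows that the $f_j$ and the partial derivatives of $f_0$ lie in the ideal of the forms $a_i(0,x)$. By Euler's identity, so does $f_0$. This gives a decomposition \eqref{eq: decomposition}.
\end{proof}

For matrices, the kernel of the Hessian of a distance function cannot be an arbitrary subspace: it must be isotropic for a certain quadratic form. We therefore need a Bertini theorem for isotropic subspaces.

\begin{lemma}\label{lem: Bertini}
Let $s\ge1$, and let $T$ be a cubic form on $\R^N$ with $\codim\Sing(T)\ge2s+2$. Let $\theta$ be a nondegenerate quadratic form that vanishes on some real subspace of dimension $s$. Then there is a real subspace $K$ of dimension $s$ such that $\theta|_K=0$ and $T|_K$ is nonsingular.
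\end{lemma}
\begin{proof}
Since $N\ge2s+2$, the variety $\mathcal O$ of complex isotropic $s$-planes is smooth and irreducible. It has a real point, so its real points are Zariski dense. It is therefore enough to show that $T|_K$ is nonsingular for generic $K\in\mathcal O$.

The variety of pairs $([v],K)$ with $0\ne v\in K\in\mathcal O$ has dimension $\dim\mathcal O+s-1$. It is a homogeneous fiber bundle over the quadric $\Theta=\{\theta=0\}\subset\PP^{N-1}$. Call a pair \emph{bad} if $dT_v$ vanishes on $K$. We show that the bad pairs have codimension at least $s$, so that they cannot dominate $\mathcal O$.

Let $Z\subset\Theta$ be the locus where $dT_v\in\C\,d\theta_v$. The equations $dT_v=c\,d\theta_v$ are homogeneous in $(v,c)$. They define a closed subset of $\PP^N$ whose section by the hyperplane $c=0$ is $\PP\Sing(T)$. Hence $\dim Z\le N-2s-2$, and $Z$ has codimension at least $2s$ in $\Theta$. This disposes of the pairs over $Z$.

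Every bad pair satisfies $T(v)=0$, and this equation cuts a smooth hypersurface out of $\Theta\setminus Z$. For $[v]$ on that hypersurface, $dT_v$ induces a nonzero linear form on $v^\perp/v$, which is represented by a vector $a$. The pair is bad exactly when the isotropic $(s-1)$-plane $K'=K/v$ is orthogonal to $a$. It remains to see that this condition on $K'$ has codimension $s-1$. We may assume $s\ge2$. The orthogonal group of $v^\perp/v$ is transitive on the planes $K'$. It has two orbits in $\PP(v^\perp/v)$, the quadric and its complement. The linear space $\PP(K'^\perp)$ is not contained in the quadric, so it meets each orbit in codimension $s-1$. Counting the pairs $([a],K')$ in two ways completes the proof.
\end{proof}

\section{Real critical points of cubic polynomials}\label{sec: cubics}

For a cubic form $T$ on $\R^s$, let $\sN(T)$ be the largest number of nondegenerate real critical points of $T+P$, where $P$ ranges over the real polynomials of degree at most two. Clearly $1\le\sN(T)\le2^s$. This section is devoted to the following bound.

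\begin{theorem}\label{thm: cubic}
If $T$ is nonsingular, then $\log\sN(T)\ge s/48-O(\sqrt s)$, with an absolute implied constant.
\end{theorem}

The idea is to intersect the graph of $\nabla T$ with a random Lagrangian plane, in the spirit of the Poincar\'e formula for Lagrangian submanifolds \cite{How}. Let $H=H(x)$ be the Hessian matrix of $T$. Fix $b\in\R^s$ and define
\[
z(x)=x+i(\nabla T(x)-b)\in\C^s,\qquad L_x=(1+iH(x))\R^s,\qquad\beta_s=2^{1-s}\frac{|S^{s-1}|}{|S^{2s-1}|},
\]
where $|S^j|$ is the volume of the unit sphere. The real subspace $L_x$ is Lagrangian for the imaginary part $\omega$ of the Hermitian product. Its real orthogonal complement is $iL_x$.

\begin{lemma}\label{lem: Crofton}
For every $T$ and $b$,
\[
\sN(T)\ge\beta_s\int_{\{z\ne0\}}\det(1+H^2)^{1/2}\,\frac{\dist(z,L_x)^2}{|z|^{s+2}}\,dx.
\]
\end{lemma}
\begin{proof}
Let $U$ be a Haar distributed unitary matrix. Put $\Lambda=U^{-1}\R^s$ and $\Phi(U,x)=\im(Uz(x))$, and restrict to the set $z(x)\ne0$. For fixed $x$, zero is a regular value of $U\mapsto\Phi(U,x)$. By Sard's theorem, the zeros of $\Phi(U,\cdot)$ are almost surely nondegenerate. Also, almost surely $\Lambda=(1+iG)\R^s$ with $G$ real and symmetric. The zeros are then critical points of $T-\frac12x^{\mathsf T}Gx-b^{\mathsf T}x$, so there are at most $\sN(T)$ of them. The Kac-Rice formula, that is, the coarea formula for the two projections of the manifold $\{\Phi=0\}$ \cite[\S13.2]{BCSS}, gives
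\begin{equation}\label{eq: Kac-Rice}
\sN(T)\ge\int\frac{|S^{s-1}|}{|S^{2s-1}|}\,|z|^{-s}\ \E\bigl[\,|\det\partial_x\Phi|\ \big|\ \Phi=0\,\bigr]\,dx.
\end{equation}
The factor in front of the expectation is the density of $\Phi$ at zero, since $Uz$ is uniform on a sphere of radius $|z|$.

For Lagrangian planes $L,\Lambda$, let $[L,\Lambda]$ be the absolute value of the determinant of the pairing $\omega\colon L\times\Lambda\to\R$ in orthonormal bases. Then $|\det\partial_x\Phi|=\det(1+H^2)^{1/2}[L_x,\Lambda]$. Put $e=z/|z|$ and $\delta=\dist(e,L_x)$, and let $E$ be the Hermitian orthogonal complement of $e$. The conditional law of $\Lambda$ is invariant under the stabilizer of $e$. So, conditionally, $\Lambda=\R e\oplus\Lambda'$, where $\Lambda'$ is a uniform Lagrangian plane of $E$. It suffices to prove
\begin{equation}\label{eq: angle}
\E\,[L_x,\R e\oplus\Lambda']\ge2^{1-s}\delta^2.
\end{equation}

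Assume $\delta>0$. The linear form $\omega(e,\cdot)$ has norm $\delta$ on $L_x$. Its kernel $L_0\subset L_x$ is contained in $\R e\oplus E$. The orthogonal projection of $L_0$ to $E$ preserves $\omega$ and has Jacobian $\dist(e,L_0)\ge\delta$. Its image $L'$ is therefore a Lagrangian plane of $E$. Expanding the determinant along the row of $e$ gives
\[
[L_x,\R e\oplus\Lambda']\ge\delta^2\,[L',\Lambda'].
\]
Now $\E[L',\Lambda']=\E|\det\im U'|$ for a Haar unitary $U'$ of size $s-1$. For fixed $U'$, the trigonometric polynomial
\[
t\mapsto\det\im(e^{it}U')=(2i)^{1-s}\det\bigl(e^{it}U'-e^{-it}\overline{U'}\bigr)
\]
has a top Fourier coefficient of modulus $2^{1-s}$. Its mean modulus is therefore at least $2^{1-s}$. This proves \eqref{eq: angle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cubic}]
We first put $T$ in a balanced position, following Kempf and Ness \cite{KN}. Write $T=\frac16\sum T_{jlr}x_jx_lx_r$ with symmetric coefficients, so that $H(x)=\sum_jx_jH_j$ with $H_j=(T_{jlr})_{l,r}$. The discriminant is invariant under $\mathrm{SL}_s(\R)$ and does not vanish at $T$. So the closure of the orbit of $T$ does not contain zero. Let $T'$ be a point of this closure that minimizes the sum of the squares of the coefficients $T'_{jlr}$. Nondegenerate critical points persist, hence $\sN(T)\ge\sN(T')$, and we may replace $T$ by $T'$. The first variation of the norm shows that $\sum_jH_j^2$ is a scalar matrix. After rescaling,
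\[
\sum_jH_j^2=\tfrac16\cdot1.
\]

Let $x$ be a standard Gaussian vector and put $b_0=\E\nabla T(x)$. The $j$-th component of $\nabla T$ is $\frac12x^{\mathsf T}H_jx$, which has variance $\frac12\tr H_j^2$. Together with Wick's formula and the inequality $\tr(H_jH_lH_jH_l)\le\tr(H_j^2H_l^2)$, this gives
\begin{equation}\label{eq: moments}
\E\tr H^2=\frac s6,\qquad\E\tr H^4\le3\tr\Bigl(\sum_jH_j^2\Bigr)^2=\frac s{12},\qquad\E|\nabla T-b_0|^2=\frac s{12}.
\end{equation}

We apply Lemma \ref{lem: Crofton} with $b=b_0+v$ and with $b=b_0-v$, where $v$ is a fixed unit vector. In both cases
\[
|z|^2\le R(x)\coloneqq|x|^2+(|\nabla T-b_0|+1)^2.
\]
Since $Hx=2\nabla T$, we have $z-(1+iH)x=-i(\nabla T+b)$. Therefore
\[
\dist(z,L_x)^2=(\nabla T+b)^{\mathsf T}(1+H^2)^{-1}(\nabla T+b)\ge\frac{|\nabla T+b|^2}{1+\tr H^2}.
\]
For each $x$, at least one of the two choices of $b$ has $|\nabla T+b|\ge1$. Adding the two inequalities, we get
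\[
2\sN(T)\ge\beta_s\int_{\R^s}h\,dx,\qquad h=\frac{\det(1+H^2)^{1/2}}{(1+\tr H^2)\,R^{s/2+1}}.
\]

Jensen's inequality for the Gaussian measure gives $\log\int h\ge\E\log h+\frac s2\log(2\pi e)$. From \eqref{eq: moments} and $\log(1+t)\ge t-t^2/2$ we obtain
\begin{gather*}
\tfrac12\,\E\log\det(1+H^2)\ge\frac s{16},\qquad\E\log(1+\tr H^2)\le\log(1+s),\\
\Bigl(\frac s2+1\Bigr)\E\log R\le\Bigl(\frac s2+1\Bigr)\log\Bigl(\frac{13s}{12}+O(\sqrt s)\Bigr)\le\frac s2\log s+\frac s{24}+O(\sqrt s).
\end{gather*}
Finally $\beta_s=2^{1-s}\pi^{-s/2}\Gamma(s)/\Gamma(s/2)$, so Stirling's formula gives $\log\beta_s=\frac s2\log\frac s{2\pi e}+O(1)$. The terms in $s\log s$ and $s\log(2\pi e)$ cancel, and $\log\sN(T)\ge s/16-s/24-O(\sqrt s)$.
\end{proof}

\section{Lower bounds for arbitrary inner products}\label{sec: lower}

In this section we construct data tensors whose distance function has a highly degenerate critical point, and then we split that point into many real ones.

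Given nonzero real vectors $p_i$, we use the chart of Subsection \ref{subsec: chart} in which $W_i$ is the kernel of the partial differential of $q(x_1^{d_1}\otimes\cdots\otimes x_k^{d_k})$ with respect to $x_i$ at $p$. By Euler's identity, $p_i\notin W_i$. In this chart $f$ has no linear term. Denoting homogeneous Taylor terms by subscripts, we have
\begin{equation}\label{eq: Taylor}
\psi=\psi_0+\psi_2+\psi_3+O(|\xi|^4),\qquad\psi_2=\frac{f_2}{2\psi_0},\qquad\psi_3=\frac{f_3}{2\psi_0}.
\end{equation}
If $d_i=1$, then $A_i\coloneqq\psi_2|_{W_i}$ is positive definite, because $Q$ is. If $d_i\ge2$, let $A_i$ be any positive definite quadratic form on $W_i$.

Let $J\subset[k]$ satisfy $d_J\ge2$. We call a subspace $K\subset W$ \emph{$J$-diagonal} if it is the image of $\sum_{i\in J}\iota_i$ for some linear isometric embeddings $\iota_i\colon\R^s\to(W_i,A_i)$. Each coordinate on $K$ is the restriction of a linear form on $W_i$, for any $i\in J$. By distributing the factors of a monomial among the spaces $W_i$, we see that
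\begin{equation}\label{eq: extension}
\text{every form of degree at most $d_J$ on $K$ extends to a form in $\sG$ of the same degree.}
\end{equation}

\begin{lemma}\label{lem: local}
Let $K$ be $J$-diagonal, and let $g_3\in\sG$ be a cubic form, possibly zero. Then
\[
\REDeg_Q(\sV)\ge\sN\bigl((\psi_3-g_3)|_K\bigr).
\]
\end{lemma}
\begin{proof}
We first construct a quadratic form $B$ on $W$ with kernel $K$, such that $B|_{W_i}=A_i$ whenever $d_i=1$. Give $W$ the Euclidean structure $\sum_iA_i$. If $J=\{i\}$, then $d_i\ge2$, and we let $B$ be the squared distance to $K$. If $|J|\ge2$, we put
\[
B(\xi)=\sum_{i=1}^kA_i(\xi_i)-\frac1{|J|-1}\sum_{i,j\in J,\ i\ne j}\langle\iota_i^*\xi_i,\iota_j^*\xi_j\rangle.
\]
On $\bigoplus_{i\in J}\iota_i\R^s$, this is a positive multiple of $\sum_{i<j}|\iota_i^*\xi_i-\iota_j^*\xi_j|^2$. On the orthogonal complement it is positive definite, and there are no cross terms. So its kernel is $K$.

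The form $\psi_2-B$ vanishes on $W_i$ whenever $d_i=1$, hence it belongs to $\sG$. Let $T=(\psi_3-g_3)|_K$. Choose a linear form $P_1$ and a quadratic form $P_2$ on $K$ such that $T+P_2+P_1$ has $\sN(T)$ nondegenerate real critical points. Extend them to forms in $\sG$ by \eqref{eq: extension}, and set
\[
g=\psi_0+(\psi_2-B)+g_3-\varepsilon P_2-\varepsilon^2P_1\in\sG.
\]
Substitute $\xi=\varepsilon v+\varepsilon^{3/2}w$, with $v\in K$ and $w\in K^\perp$. By \eqref{eq: Taylor}, as $\varepsilon\to0^+$,
\[
\frac{\psi_0}{\varepsilon^3}\Bigl(1-\frac g\psi\Bigr)\longrightarrow B(w)+T(v)+P_2(v)+P_1(v)
\]
in the $C^2$ topology on compact sets. The limit has $\sN(T)$ nondegenerate critical points. For small $\varepsilon$, the function $g/\psi$ thus has at least as many close to $\xi=0$, where $g\ne0$. We conclude by Lemma \ref{lem: quotient}.
\end{proof}

\begin{proposition}\label{prop: lower}
There is an absolute constant $C$ such that, for every format and every $Q$,
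\[
\log\REDeg_Q(\sV)\ge\frac md\log2\qquad\text{and}\qquad\log\REDeg_Q(\sV)\ge\frac{\rho(Q)}{100}-C.
\]
\end{proposition}
\begin{proof}
A best approximation always exists, so $\REDeg_Q(\sV)\ge1$.

For the first inequality, assume $m>0$ and let $J=\{i\mid n_i\ge m/d\}$. Since $k\le d$, we have $n-n_J<m$. The choice of $I$ then forces $d_J\ge3$. Take a $J$-diagonal subspace $K$ of dimension $s=\lceil m/d\rceil$. By \eqref{eq: extension}, we can choose $g_3$ so that $(\psi_3-g_3)|_K=\sum_jv_j^3$. The polynomial $\sum_j(v_j^3-3v_j)$ has $2^s$ nondegenerate real critical points, and Lemma \ref{lem: local} applies.

For the second inequality, put $\rho=\rho(Q)$ and $s=\lfloor\rho/2\rfloor-2$. We may assume $s\ge1$, so that $d_I=2$. Choose real vectors $z=(p_i)_{i\notin I}$ with $\rho(f_z)=\rho$. They are nonzero, since $f_z\ne0$. By Proposition \ref{prop: quartic}, the condition $\srk(\partial_pf_z)\ge\rho$ holds on a nonempty Zariski open set of points $p=(p_i)_{i\in I}$. Choose a real such point with all $p_i\ne0$.

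The cubic term of $f_z(p+\xi)$ is $\partial_pf_z(\xi)$. By \eqref{eq: Taylor}, the restriction $T$ of $\psi_3$ to $W_I=\bigoplus_{i\in I}W_i$ is a nonzero multiple of the restriction of $\partial_pf_z$. As $W_I$ has codimension at most two in $\bigoplus_{i\in I}V_i^\R$, Lemma \ref{lem: srk} gives
\[
\codim\Sing(T)\ge\srk(T)\ge\rho-2\ge2s+2.
\]
We distinguish two cases.

\emph{Case 1: $I=\{i\}$ and $d_i=2$.} Every subspace of $W_I$ is $I$-diagonal. Since $\dim W_I\ge2s+2$, there is a nondegenerate quadratic form $\theta$ on $W_I$ with a real isotropic $s$-plane.

\emph{Case 2: $I=\{i,j\}$ and $d_i=d_j=1$.} The polynomial $f$ has degree two in each of $\xi_i$ and $\xi_j$. So $T$ vanishes on $W_i$ and on $W_j$, and $\min(n_i,n_j)\ge\srk(T)\ge s$. The form $\theta=A_i-A_j$ on $W_I$ therefore has a real isotropic $s$-plane. Any such plane projects injectively to $W_i$ and to $W_j$, and the two projections induce the same inner product on it. Hence it is $I$-diagonal.

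In both cases, Lemma \ref{lem: Bertini} provides an $I$-diagonal subspace $K$ of dimension $s$ on which $T$ is nonsingular. Lemma \ref{lem: local} with $g_3=0$ and Theorem \ref{thm: cubic} give
\[
\log\REDeg_Q(\sV)\ge\frac\rho{96}-O(\sqrt\rho)\ge\frac\rho{100}-C.\qedhere
\]
\end{proof}

\section{Upper bounds and exact computation}\label{sec: upper}

We now bound the number of complex critical points, together with the degrees of all the intermediate varieties met when the critical equations are imposed one at a time. The method is to treat the values of a few quadrics as new variables, as in \cite{Bar,GP}. The resulting count resembles the algebraic degree of quadratically constrained quadratic programming \cite{NR}.

\begin{lemma}\label{lem: Bezout}
For $y\in\C^e$ and $x\in\C^N$, let
\[
F(y,x)=P\bigl(y,t_1(y,x),\ldots,t_s(y,x),x\bigr),
\]
where the polynomials $P(y,\tau,x)$ and $t_j(y,x)$ have degree at most $2$ in $x$ and at most $D$ in the remaining variables. Consider a system of $e+N$ equations, consisting of distinct partial derivatives of $F$ and of affine linear equations. With $\sigma=e+2s$, its number of isolated solutions is at most
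\[
\Delta=(2D+2)^\sigma\binom{N+\sigma}\sigma.
\]
\end{lemma}
\begin{proof}
Let $\sL=P(y,\tau,x)+\sum_j\mu_j(t_j(y,x)-\tau_j)$ and $w=(y,\tau,\mu)\in\C^\sigma$. The equations $\partial_\mu\sL=\partial_\tau\sL=0$ express $\tau$ and $\mu$ as polynomials in $(y,x)$. On this graph, $\partial_y\sL=\partial_yF$ and $\partial_x\sL=\partial_xF$. So the given system is equivalent to a system of $N+\sigma$ equations in $(x,w)$. All of them have degree at most $D+1$ in $w$. At most $\sigma$ of them are derivatives of $\sL$ with respect to $w$, and these have degree at most $2$ in $x$. The others have degree at most $1$ in $x$. By the multihomogeneous B\'ezout theorem \cite{MS}, the number of isolated solutions is at most the coefficient of $\alpha^N\beta^\sigma$ in
\[
(\alpha+(D+1)\beta)^N\,(2\alpha+(D+1)\beta)^\sigma.
\]
This coefficient is at most $\Delta$.
\end{proof}

\begin{lemma}\label{lem: presentation}
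The function $F$ in \eqref{eq: F} satisfies the hypothesis of Lemma \ref{lem: Bezout} with $N\le n$, $D=2d+4$ and $\sigma\le(8d+4)\kappa(Q)$.
\end{lemma}
\begin{proof}
Put $x=(\xi_i)_{i\in I}$, $z=(\xi_i)_{i\notin I}\in\C^m$ and $y=(\lambda,z)$. The polynomial $g$ has degree at most $2$ in $x$. If $d_I<2$, so does $f$, and we take $s=0$.

Let $d_I=2$. For every real $z$, the polynomial $f(z,\cdot)$ has a dehomogenized decomposition \eqref{eq: decomposition} of length $\rho(Q)$. So the algebraic set of all such decompositions, with $z$ varying in $\C^m$, has Zariski dense image in $\C^m$. We can therefore choose $a_i,b_i,\ell_i,c_{ij}$ holomorphically in $z$ near some point $z_0$. Denote by a superscript $(\alpha)$ the homogeneous Taylor term of degree $\alpha$ in $z-z_0$. Since $f$ has degree at most $2d$ in $z$, we obtain the polynomial identity
\[
f=\sum_i\sum_{\alpha+\beta\le2d}a_i^{(\alpha)}b_i^{(\beta)}+\sum_{i,j}\sum_{\alpha+\beta+\gamma\le2d}\ell_i^{(\alpha)}\ell_j^{(\beta)}c_{ij}^{(\gamma)}.
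\]
We take for the $t_j$ the $s=2(2d+1)\rho(Q)$ polynomials $a_i^{(\alpha)}$ and $\ell_i^{(\alpha)}$ with $\alpha\le2d$. Then $\sigma=1+m+2s\le(8d+4)\kappa(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The lower bound follows by averaging the two inequalities of Proposition \ref{prop: lower}. The middle inequality is trivial. For generic $u$, the critical points are isolated zeros of $\nabla F$, so $\EDeg_Q(\sV)\le\Delta$. The number $\Delta$ increases with $N$ and $\sigma$, and $\log\binom{n+\sigma}\sigma\le\sigma+\sigma\log(1+n/\sigma)$. By Lemma \ref{lem: presentation},
\begin{equation}\label{eq: Delta}
\log\Delta\le C\kappa\log(2+n/\kappa),
\end{equation}
which is the upper bound.
\end{proof}

For the algorithm we use a theorem of Giusti, Lecerf and Salvy. A \emph{univariate representation}, or geometric resolution, of a finite set consists of a polynomial in one variable and of rational functions that map its roots bijectively onto the set.

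\begin{theorem}[{\cite[Theorem 1]{GLS}}]\label{thm: GLS}
Let $F_1,\ldots,F_M,h$ be rational polynomials in $M$ variables, of degree at most $e$, given by a straight-line program of length $L$. Assume that, for every $j$, the Jacobian matrix of $F_1,\ldots,F_j$ has rank $j$ on $Z_j=\{F_1=\cdots=F_j=0,\ h\ne0\}$. Let $\delta$ be the largest degree of the closures of the $Z_j$. Then a probabilistic algorithm computes a univariate representation of $Z_M$ with $(MLe\delta)^{O(1)}$ arithmetic operations.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: algorithm}]
Work in a rational chart. Apply Theorem \ref{thm: GLS} to the $n+1$ partial derivatives of $F$, with $h$ equal to $\lambda$ times the Hessian determinant of $F$. The rank condition holds wherever $h\ne0$. For generic $u$, the set $Z_{n+1}$ consists of all the critical points. The polynomial $F$ has $(n+2)^{O(d)}$ monomials, and determinants have division-free programs of polynomial length. So $L$ and $e$ are at most $(n+2)^{O(d)}$.

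The closure of $Z_j$ meets a generic affine subspace of dimension $j$ in as many points as its degree. These points lie in $Z_j$, and they are isolated solutions of a system as in Lemma \ref{lem: Bezout}. Hence $\delta\le\Delta$, and \eqref{eq: Delta} gives the bound $(n+2)^{C\kappa(Q)}$. The second bound follows from the lower bound in Theorem \ref{thm: main}. The decomposition of $f$ enters only in the analysis.
\end{proof}

\section{Special formats and inner products}\label{sec: special}

We end by making the results explicit for matrices, and by showing that the bounds of Theorem \ref{thm: main} on the ED degree are sharp.

\subsection{Sums of Kronecker products}

\begin{proof}[Proof of Corollary \ref{cor: classification}]
Both versions of the equivalence of (1)--(3) follow from Theorem \ref{thm: main}. For the second version, note that $\kappa=o(n)$ implies $\kappa\log(2+n/\kappa)=o(n)$.

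For matrices, let $t$ be minimal in \eqref{eq: Kronecker} and let $\rho=\rho(Q)$. Clearly $\rho\le2t$. Conversely, \eqref{eq: decomposition} writes $q(x\otimes y)$ as a sum of at most $2\rho^2$ products of two complex quadrics. Taking real parts gives at most $4\rho^2$ products of two real quadrics. The component of bidegree $(2,2)$ of such a product is a sum of two terms $A(x)B(y)$ and one term $C(x,y)D(x,y)$. Hence $t\le8\rho^2$.
\end{proof}

\subsection{Entrywise weights}
Let $\Omega=(w_{ij})$ be an $a\times b$ matrix of positive weights, and let $q(X)=\sum w_{ij}X_{ij}^2$. Let $\sX_r$ be the variety of matrices of rank at most $r$. Its real and complex ED degrees count critical points of rank exactly $r$. Razenshteyn, Song and Woodruff \cite{RSW} gave approximation algorithms for this problem that are efficient when $r$ and the rank of $\Omega$ are small. The next theorem shows that the rank of $\Omega$ also controls the number of critical points, for every choice of the weights.

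\begin{theorem}\label{thm: weights}
Let $t$ be the rank of $\Omega$ and let $1\le r<\min(a,b)$. Then, with an absolute constant $C$,
\[
\frac{t-2r}{600}-C\le\log\REDeg_Q(\sX_r)\le\log\EDeg_Q(\sX_r)\le Cr^2t\log(a+b).
\]
\end{theorem}
\begin{proof}
First let $r=1$ and $f=\sum w_{ij}x_i^2y_j^2$. The derivative of $f$ in the direction $x=(1,\ldots,1)$, $y=0$ is $T=2\sum w_{ij}x_iy_j^2$. On $\Sing(T)$ the vector $(y_j^2)_j$ lies in the kernel of $\Omega$. Coordinatewise squaring is a finite map, so $\codim\Sing(T)\ge t$. Lemma \ref{lem: srk} and Proposition \ref{prop: quartic} give $\rho(Q)\ge t/6$. By Proposition \ref{prop: lower}, $\log\REDeg_Q(\sX_1)\ge t/600-C$.

For general $r$, delete the first $r-1$ rows and columns of $\Omega$. The remaining matrix has rank at least $t-2r$. For these smaller weights, choose a real matrix $u'$ with at least $\exp((t-2r)/600-C)$ nondegenerate real critical points of rank one. Consider the data matrix and the chart of $\sX_r$ given by
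\[
u=\begin{pmatrix}\varepsilon^{-1}1_{r-1}&0\\0&u'\end{pmatrix},\qquad
X=\begin{pmatrix}\varepsilon^{-1}1_{r-1}+X_1&X_2\\X_3&Y+X_3(\varepsilon^{-1}1_{r-1}+X_1)^{-1}X_2\end{pmatrix},
\]
where $Y$ has rank one. As $\varepsilon\to0$, the function $q(u-X)$ tends to
\[
\|X_1\|^2+\|X_2\|^2+\|X_3\|^2+\|u'-Y\|^2
\]
in the $C^2$ topology on compact sets, each norm being weighted by its block of $\Omega$. Each nondegenerate critical point for $u'$ thus gives one for $u$ when $\varepsilon$ is small. This proves the lower bound.

For the upper bound, write $w_{ij}=\sum_{l=1}^t\alpha_{li}\beta_{lj}$. Use the chart $X=AB^{\mathsf T}$, where $A$ and $B$ have $r$ columns and full rank, and the top square block of $A$ is the identity. Then
\[
q(AB^{\mathsf T})=\sum_{l=1}^t\sum_{e,e'=1}^r\Bigl(\sum_i\alpha_{li}A_{ie}A_{ie'}\Bigr)\Bigl(\sum_j\beta_{lj}B_{je}B_{je'}\Bigr),
\]
and $Q(u,AB^{\mathsf T})$ has degree at most two. As in Subsection \ref{subsec: chart}, for generic $u$ all critical points lie in this chart and are nondegenerate. Lemma \ref{lem: Bezout} applies with $D=1$, $\sigma=2r^2t$ and $N\le(a+b)^2$. It gives $\EDeg_Q(\sX_r)\le(4N+4)^\sigma$.
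\end{proof}

\subsection{Tensors of higher order}
If $d\ge3$ and all $n_i$ are equal, then $m\ge n/3$. So, by Proposition \ref{prop: lower}, every inner product admits data tensors with at least $2^{n/(3d)}$ real critical points. In unbalanced formats, the ED degree can lie at either end of the range in Theorem \ref{thm: main}.

\begin{example}\label{ex: sharp}
Let $\bd=(1,1,1)$ and let $Q$ be the Frobenius inner product, so that $\rho(Q)=1$. The formula of \cite[Theorem 1]{FO} can be written as
\[
\EDeg_Q(\sV)=\sum_{0\le a_i\le n_i}E(a_1,a_2,a_3),
\]
where $E(a_1,a_2,a_3)$ is the coefficient of $h_1^{a_1}h_2^{a_2}h_3^{a_3}$ in $(h_2+h_3)^{a_1}(h_1+h_3)^{a_2}(h_1+h_2)^{a_3}$. Let $s\le N$. Both $\bn=(s,N,N)$ and $\bn=(s,s,N)$ have $\kappa(Q)=s+2$. In the first format, the ED degree is at least $E(s,N,N)\ge\binom Ns\ge(N/s)^s$. In the second, only the terms with $a_3\le a_1+a_2\le2s$ contribute, so the ED degree is at most $(2s+1)^3\,2^{4s}$ for every $N$.\hfill$\diamondsuit$
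\end{example}

\begin{remark}
The Frobenius inner product minimizes $\kappa$ in every format. Theorem \ref{thm: main} concerns the order of growth of the whole ED degree map, and it does not imply the exact inequality conjectured in \cite{KMQS}. Our lower bound on the cost applies to finding all real critical points. We do not know whether finding only the best approximation is hard for every inner product of large complexity index.
\end{remark}

\end{document}
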